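\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hu}{\widehat u}

\title[Linear fractional stable sheets without wavelets]
{Linear Fractional Stable Sheets:\\ sample path properties without wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ayache, Roueff and Xiao on the
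modulus of continuity of the linear fractional stable sheet and on its size
at infinity and near the coordinate hyperplanes. The field is written as a
Lebesgue integral of the ordinary stable sheet, the latter is bounded by
Doob's inequality, and the theorem follows by a change of variables. The
argument also removes the logarithmic factor from the modulus of continuity.
Short proofs of their other two main theorems, on the optimality of the
modulus and on the dimensions of the range and graph, are then deduced.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $N\ge1$, a number $\alpha\in(1,2)$ and indices
\begin{equation}\label{eq:H}
1/\alpha<H_1\le\dots\le H_N<1,
\end{equation}
and put $\gamma_\ell=H_\ell-1/\alpha$. Let $Z_\alpha$ be a strictly
$\alpha$-stable random measure on $\R^N$ with Lebesgue control measure and an
arbitrary measurable skewness intensity $\beta:\R^N\to[-1,1]$. We write
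$Z_\alpha(f)$ for the stochastic integral of $f\in L^\alpha(\R^N)$. The
\emph{linear fractional stable sheet} (LFSS) is the field
$X_0(t)=Z_\alpha(h_t)$, $t\in\R^N$, where
\begin{equation}\label{eq:kernel}
h_t(r)=\kappa\prod_{\ell=1}^N k_\ell(t_\ell,r_\ell),\qquad
k_\ell(x,y)=(x-y)_+^{\gamma_\ell}-(-y)_+^{\gamma_\ell},
\end{equation}
and $\kappa>0$ is chosen so that $\|h_{(1,\dots,1)}\|_{L^\alpha}=1$. For
$N=1$ this is the linear fractional stable motion. Taking $d$ independent
copies of $X_0$ as coordinates gives the $\R^d$-valued sheet
$X=(X_1,\dots,X_d)$.

Ayache, Roueff and Xiao \cite{ARX} proved three main theorems about these
fields under \eqref{eq:H}. We prove all three again, in the same generality
and without using any result of \cite{ARX}. The first two come out in a
sharper form. Our principal aim is the first.

\begin{theorem}\label{thm:upper}
The field $X_0$ has a continuous modification, which we always use. There is
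an event $\Omega_0$ of probability $1$ on which, for every compact set
$\mathcal K\subset\R^N$ and every $\eta>0$,
\begin{equation}\label{eq:modulus}
\sup_{s,t\in\mathcal K}
\frac{|X_0(s)-X_0(t)|}{\sum_{\ell=1}^N|s_\ell-t_\ell|^{H_\ell-1/\alpha}}<\infty
\end{equation}
and
\begin{equation}\label{eq:growth}
\sup_{t\in\R^N}\frac{|X_0(t)|}
{\prod_{\ell=1}^N|t_\ell|^{H_\ell}\big(1+\big|\log|t_\ell|\big|\big)^{1/\alpha+\eta}}
<\infty .
\end{equation}
\end{theorem}

Here $0/0=0$. Theorem 1 of \cite{ARX} consists of \eqref{eq:growth} and the
weaker form of \eqref{eq:modulus} in which the $\ell$-th term of the
denominator is multiplied by $(1+|\log|s_\ell-t_\ell||)^{2/\alpha+\eta}$. Its
proof expands $X_0$ in fractional primitives of Daubechies wavelets, shows
that the series converges in H\"older spaces, bounds the random coefficients,
and estimates the resulting sums over scales and positions. We replace these
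steps by one integration by parts in each variable,
\begin{equation}\label{eq:idea}
X_0(t)=(-1)^N\int_{\R^N}
\frac{\partial^N h_t(s)}{\partial s_1\cdots\partial s_N}\,W(s)\,ds ,
\end{equation}
where $W$ is the ordinary stable sheet generated by $Z_\alpha$. The kernel in
\eqref{eq:idea} is a product of functions of one variable, and $|W|$ is
bounded by a random multiple of such a product. Both assertions thus reduce to
one deterministic integral on the line, which is estimated by scaling.

For $N=1$ this idea is not new. The one-parameter form of \eqref{eq:idea} goes
back to Takashima \cite{Tak}, who obtained \eqref{eq:modulus} in that case.
Integration by parts against the driving process was also used by Mytnik and
Neuman \cite{MN} for Volterra processes and, together with wavelets, by Ayache
and Hamonier \cite{AH} for multifractional stable motion. See also Balan\c ca
\cite{Bal}. In several variables, Dalang and Humeau \cite{DH} treat L\'evy
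white noise as the mixed derivative of a L\'evy sheet. The authors of
\cite{ARX} considered Takashima's proofs hard to adapt to sheets. Our
observation is that the integration by parts carries over once $W$ is bounded
on all of $\R^N$, and that Cairoli's iteration of Doob's inequality \cite{Cai}
gives this bound in a few lines. We know of no earlier proof of
\eqref{eq:modulus} for $N\ge2$.

The second theorem shows that \eqref{eq:modulus} is sharp on every segment
parallel to an axis, apart from those in the coordinate hyperplanes, where
$X_0$ vanishes. For a given $n$, we denote by $(x,\hu)$ the point of $\R^N$
with $n$-th coordinate $x$ and remaining coordinates
$\hu=(u_\ell)_{\ell\ne n}$.

\begin{theorem}\label{thm:lower}
With probability $1$, for every $n\in\{1,\dots,N\}$, all real numbers
$y_1<y_2$ and every compact set $U\subset(\R\setminus\{0\})^{N-1}$,
\begin{equation}\label{eq:lower}
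\liminf_{\delta\downarrow0}\ \inf_{\hu\in U}\ \sup_{y_1\le x\le y_2-\delta}
\frac{|X_0(x+\delta,\hu)-X_0(x,\hu)|}{\delta^{H_n-1/\alpha}}>0 .
\end{equation}
\end{theorem}

Take $U$ to be a single point. The quotient then becomes unbounded when its
denominator is multiplied by $(1+|\log\delta|)^{-1/\alpha-\epsilon}$, which is
Theorem 2 of \cite{ARX}. As in \cite{Tak,MN}, the large increments come from
jumps of the noise. The additional point here is that one suitably placed jump
serves all $\hu$ at once.

The third theorem is Theorem 3 of \cite{ARX}. It concerns the Hausdorff
dimensions of the range $X([0,1]^N)$ and of the graph
$\Gr X([0,1]^N)=\{(t,X(t)):t\in[0,1]^N\}$. Put $Q=\sum_{\ell=1}^N1/H_\ell$.

\begin{theorem}\label{thm:dim}
With probability $1$, $\dimH X([0,1]^N)=\min\{d,Q\}$ and
\begin{equation}\label{eq:graph}
\dimH\Gr X([0,1]^N)=\min\bigg\{Q;\ \
\sum_{\ell=1}^k\frac{H_k}{H_\ell}+N-k+(1-H_k)d,\ \ 1\le k\le N\bigg\}.
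\end{equation}
The minimum in \eqref{eq:graph} equals $Q$ if $Q\le d$. Otherwise it is
attained at the index $k$ for which
$\sum_{\ell<k}1/H_\ell\le d<\sum_{\ell\le k}1/H_\ell$.
\end{theorem}

For this theorem we follow the covering and energy method of \cite{AX,ARX}.
The gain is that the required maximal moment estimate follows by rescaling from
the proof of Theorem~\ref{thm:upper}, so M\'oricz's inequality and the
induction on $N$ used in \cite{ARX} are not needed.

We close with notation and standard facts. The letter $c$ stands for positive
finite constants that may change from line to line. They may depend on
$N,d,\alpha,H$ and on parameters $p,\eta,M$ that have been fixed, but never on
$\beta$. From \cite[Chapters 1 and 3]{ST} we use that $f\mapsto Z_\alpha(f)$ is
linear, that functions with disjoint supports have independent integrals, and
that $Z_\alpha(f)$ is strictly $\alpha$-stable with scale parameter
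$\|f\|_{L^\alpha}$. In particular, since $\alpha>1$,
\begin{equation}\label{eq:moments}
\E Z_\alpha(f)=0,\qquad
\E|Z_\alpha(f)|^p\le c\,\|f\|_{L^\alpha}^p\quad(1\le p<\alpha).
\end{equation}

\section{Pathwise representation of LFSS}

We use the following functions.
\begin{itemize}
\item[(i)] For $\eta>0$, let
$w(x)=w_\eta(x)=|x|^{1/\alpha}(1+|\log|x||)^{1/\alpha+\eta}$, with $w(0)=0$.
This weight is continuous and satisfies $w(xy)\le w(x)w(y)$.
\item[(ii)] For $s,r\in\R^N$, let
$e_s(r)=\prod_{\ell}(\one_{\{r_\ell\le s_\ell\}}-\one_{\{r_\ell\le0\}})$. Up to
sign, $e_s$ is the indicator of the rectangle with opposite vertices $0$ and
$s$. Thus $\|e_s\|_{L^\alpha}=\prod_\ell|s_\ell|^{1/\alpha}\le\prod_\ell w(s_\ell)$.
\item[(iii)] With the convention that $x_+^{\gamma-1}=0$ for $x\le0$, let
\[
g_\ell(x,y)=\gamma_\ell\big\{(x-y)_+^{\gamma_\ell-1}-(-y)_+^{\gamma_\ell-1}\big\},
\qquad G_t(s)=\kappa\prod_{\ell=1}^N g_\ell(t_\ell,s_\ell).
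\]
By Lemma~\ref{lem:kernel} in the Appendix, $G_t$ is integrable against
$\prod_\ell w(s_\ell)\,ds$.
\end{itemize}

\begin{proposition}\label{prop:sheet}
The stable sheet $s\mapsto Z_\alpha(e_s)$ has a jointly measurable
modification $W$ with the following property. For every $\eta>0$ there is a
random variable $C_\eta$ such that $\E C_\eta\le c$ and
\begin{equation}\label{eq:sheet}
|W(s)|\le C_\eta\prod_{\ell=1}^N w_\eta(s_\ell)\qquad\text{for all }s\in\R^N .
\end{equation}
\end{proposition}

\begin{proof}
At points with dyadic coordinates put $W(s)=Z_\alpha(e_s)$, taking this to be
identically $0$ if a coordinate vanishes. At other points put
$W(s)=\limsup_m W(s^{(m)})$, where $s^{(m)}$ is obtained by rounding each
coordinate towards $0$ to a multiple of $2^{-m}$. Then $W$ is jointly
measurable. It is a modification because
$\E|W(s^{(m)})-Z_\alpha(e_s)|=O(2^{-m/\alpha})$ is summable.

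Choose $p\in(1,\alpha)$ with $p(1/\alpha+\eta)>1$. For $j\in\Z^N$ let $W_j^*$
be the supremum of $|W|$ over $\prod_\ell[-2^{j_\ell},2^{j_\ell}]$, which is
also the supremum over the dyadic points of this box. In each orthant, the
values of $W$ on the grid $2^{-m}\Z^N$ are, up to sign, rectangular partial
sums of independent centered variables. Apply Cairoli's inequality
(Lemma~\ref{lem:cairoli}) and \eqref{eq:moments}, and let $m\to\infty$. This
gives $\E(W_j^*)^p\le c\prod_\ell2^{pj_\ell/\alpha}$. Hence
$C_\eta:=w(2)^N\sup_j\big(W_j^*/\prod_\ell w(2^{j_\ell})\big)$ satisfies
\[
\E C_\eta^p\le c\sum_{j\in\Z^N}\frac{\E(W_j^*)^p}{\prod_\ell w(2^{j_\ell})^p}
\le c\sum_{j\in\Z^N}\prod_{\ell=1}^N(1+|j_\ell|)^{-p(1/\alpha+\eta)}<\infty .
\]
If a coordinate of $s$ vanishes, then $W(s)=0$. Otherwise choose $j$ with
$2^{j_\ell-1}<|s_\ell|\le2^{j_\ell}$ for all $\ell$. Then $|W(s)|\le W_j^*$ and
$w(2^{j_\ell})\le w(2)w(s_\ell)$, which proves \eqref{eq:sheet}.
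\end{proof}

\begin{proposition}\label{prop:rep}
For each $t\in\R^N$, almost surely,
\begin{equation}\label{eq:rep}
X_0(t)=\int_{\R^N}G_t(s)\,W(s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
We have $\int_r^\infty g_\ell(x,y)\,dy=k_\ell(x,r)$. Letting $r\to-\infty$
gives $\int_\R g_\ell(x,y)\,dy=0$, since $\gamma_\ell<1$. Multiplying over
$\ell$, we obtain
\[
h_t(r)=\int_{\R^N}G_t(s)\,e_s(r)\,ds .
\]
It remains to exchange this integral with $Z_\alpha$. Let $\xi$ be a bounded
random variable. By \eqref{eq:moments}, $f\mapsto\E[\xi Z_\alpha(f)]$ is a
continuous linear functional on $L^\alpha$, so it equals $\int f\phi$ for some
$\phi\in L^{\alpha/(\alpha-1)}$. Since
$\int|G_t(s)|\,\|e_s\|_{L^\alpha}\,ds<\infty$, Fubini's theorem applies twice:
\[
\E[\xi X_0(t)]=\int h_t\phi=\int G_t(s)\Big(\int e_s\phi\Big)ds
=\int G_t(s)\,\E[\xi W(s)]\,ds=\E\Big[\xi\int G_t(s)W(s)\,ds\Big].
\]
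As $\xi$ is arbitrary, \eqref{eq:rep} follows.
\end{proof}

\section{Modulus of continuity and growth}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Omega_0$ be the event that $C_{1/m}<\infty$ for all integers $m\ge1$. It
has probability $1$, and it suffices to treat $\eta=1/m$. Define $X_0(t)$ for
all $t$ by \eqref{eq:rep} on $\Omega_0$, and by $0$ elsewhere. This is a
modification by Proposition~\ref{prop:rep}. On $\Omega_0$, \eqref{eq:sheet} and
Lemma~\ref{lem:kernel}(a) give
\begin{equation}\label{eq:quant}
|X_0(t)|\le\kappa\,C_\eta\prod_{\ell=1}^N\int_\R|g_\ell(t_\ell,y)|\,w(y)\,dy
\le c\,C_\eta\prod_{\ell=1}^N|t_\ell|^{\gamma_\ell}w(t_\ell),
\end{equation}
which is \eqref{eq:growth}. If $t,t'\in[-M,M]^N$ differ only in the $n$-th
coordinate, then the two parts of Lemma~\ref{lem:kernel} give
\begin{align*}
|X_0(t)-X_0(t')|
&\le\kappa\,C_\eta\int_\R|g_n(t_n,y)-g_n(t_n',y)|\,w(y)\,dy\
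\prod_{\ell\ne n}\int_\R|g_\ell(t_\ell,y)|\,w(y)\,dy\\
&\le c\,C_\eta\,|t_n-t_n'|^{\gamma_n}.
\end{align*}
Changing one coordinate at a time yields \eqref{eq:modulus}, and in particular
the continuity of $X_0$.
\end{proof}

The remaining two theorems use this proof only through the following
consequence.

\begin{corollary}\label{cor:moment}
Let $M\ge1$. For all $n\in\{1,\dots,N\}$, $a\in\R$ and $\delta>0$,
\[
\E\sup\Big\{|X_0(x,\hu)-X_0(a,\hu)|:\ |x-a|\le\delta,\ \hu\in[-M,M]^{N-1}\Big\}
\le c\,\delta^{H_n}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:quant} with $\eta=1$, we have $\E\sup_{[-M,M]^N}|X_0|\le c$ for
every skewness intensity. Let $T(x,\hu)=(a+\delta x,\hu)$. The random measure
$A\mapsto\delta^{-1/\alpha}Z_\alpha(TA)$ has Lebesgue control measure and
skewness intensity $\beta\circ T$. Since
\[
k_n(a+\delta x,a+\delta y)-k_n(a,a+\delta y)=\delta^{\gamma_n}k_n(x,y),
\]
the LFSS that it generates is the continuous field
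$\delta^{-H_n}\{X_0(a+\delta x,\hu)-X_0(a,\hu)\}$. Apply the first bound to
this field.
\end{proof}

\section{Sharpness of the modulus of continuity}

We need the Poisson representation of stable integrals
\cite[Section 3.12]{ST}. For a suitable $c_\alpha>0$, let $\mathcal N$ be a
Poisson random measure on $\R^N\times(\R\setminus\{0\})$ with intensity
\[
\mu(dr,dv)=c_\alpha\big(1+\beta(r)\sgn v\big)|v|^{-1-\alpha}\,dr\,dv .
\]
Then the compensated integrals $\int vf(r)\,(\mathcal N-\mu)(dr,dv)$,
$f\in L^\alpha$, have the same joint distributions as the $Z_\alpha(f)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By monotonicity it suffices to fix $n$, rational numbers $y_1<y_2$, and
$U=\{\hu:1/M\le|u_\ell|\le M\text{ for }\ell\ne n\}$ with $M\ge1$ an integer.
Then \eqref{eq:lower} is a Borel condition on a continuous path, so we may
assume that $Z_\alpha$ is given by the Poisson representation.

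Call a continuous function $f$ on $\R^N$ \emph{flat at} $a\in\R$ if
\[
\sup_{\hu\in U}|f(a+\delta,\hu)-f(a,\hu)|=o(\delta^{\gamma_n})
\qquad\text{as }\delta\downarrow0 .
\]
For fixed $a$, the field $X_0$ is almost surely flat at $a$. Indeed, by
Corollary~\ref{cor:moment},
\[
\E\sum_{m\ge1}2^{m\gamma_n}\sup_{0<\delta\le2^{-m}}\ \sup_{\hu\in U}
|X_0(a+\delta,\hu)-X_0(a,\hu)|\le c\sum_{m\ge1}2^{-m/\alpha}<\infty .
\]

For $\ep>0$ let
\[
A=\big\{(r,v):\ y_1<r_n<y_2,\ \ -1<r_\ell<0\text{ for }\ell\ne n,\ \ |v|>\ep\big\}.
\]
Then $\mu(A)$ is finite and tends to infinity as $\ep\downarrow0$. Write
$X_0=F+Y$, where $F(t)=\sum v\,h_t(r)$ is the finite sum over the atoms $(r,v)$
of $\mathcal N$ in $A$. The field $Y$ is continuous, and for each $t$, almost
surely,
\[
Y(t)=\int_{A^c}v\,h_t(r)\,(\mathcal N-\mu)(dr,dv)-\int_A v\,h_t(r)\,\mu(dr,dv).
\]
So $Y$ is independent of the restriction of $\mathcal N$ to $A$. In particular
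it is independent of the event $\{\mathcal N(A)=0\}$, which has positive
probability and on which $Y=X_0$. Therefore $Y$, too, is almost surely flat at
each fixed $a$.

On $\{\mathcal N(A)\ge1\}$, let $(r,v)$ be the atom in $A$ with the smallest
$n$-th coordinate $r_n$. It is almost surely unique. By independence and
Fubini's theorem, $Y$ is almost surely flat at $r_n$. For small $\delta$ the
other atoms in $A$ have $n$-th coordinate larger than $r_n+\delta$, so they do
not contribute to the increment of $F$ between $r_n$ and $r_n+\delta$. Hence,
uniformly in $\hu\in U$,
\[
\lim_{\delta\downarrow0}\frac{X_0(r_n+\delta,\hu)-X_0(r_n,\hu)}{\delta^{\gamma_n}}
=\kappa\,v\prod_{\ell\ne n}k_\ell(u_\ell,r_\ell).
\]
Since $r_\ell<0$, the continuous function $k_\ell(\cdot,r_\ell)$ vanishes only
at $0$, so the limit is bounded away from $0$ on $U$. Thus \eqref{eq:lower}
holds with probability at least $1-e^{-\mu(A)}$. Let $\ep\downarrow0$.
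\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}

In this section $|\cdot|$ is the maximum norm. For $\theta\in[0,1]$ put
\[
\psi(\theta)=\sum_{\ell=1}^N\max\{1,\theta/H_\ell\},\qquad
\varphi(\theta)=\psi(\theta)+(1-\theta)d,\qquad D=\min_{[0,1]}\varphi .
\]
With $H_0=0$ and $H_{N+1}=1$, the slope of $\varphi$ on $(H_k,H_{k+1})$ is
$\sum_{\ell\le k}1/H_\ell-d$. So the minimum is attained at $1$ if $Q\le d$,
and otherwise at $H_k$, with $k$ as in the theorem. The numbers listed in
\eqref{eq:graph} are $\varphi(1)$ and $\varphi(H_1),\dots,\varphi(H_N)$. It
therefore remains to show that the graph has dimension $D$ and the range has
dimension $\min\{d,Q\}$. Throughout, $\ep=2^{-m}$ with $m\ge1$.

\medskip\noindent\emph{Upper bounds.}
Fix $\theta$ with $\varphi(\theta)=D$. Divide $[0,1]^N$ into at most
$c\,\ep^{-\psi(\theta)}$ rectangles whose $\ell$-th side has length at most
$\min\{\ep,\ep^{\theta/H_\ell}\}$. Let $O_i$ be the oscillation of $X_i$ on one
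of them. Changing one coordinate at a time, Corollary~\ref{cor:moment} gives
$\E O_i\le c\,\ep^\theta$. The graph over this rectangle is covered by at most
$\prod_{i=1}^d(1+O_i/\ep)$ cubes of side $\ep$. By independence, this product
has mean at most $c\,\ep^{(\theta-1)d}$.

The whole graph is thus covered by $L_m$ cubes of side $2^{-m}$, where
$\E L_m\le c\,2^{mD}$. For each $\lambda>D$ we get
$\sum_m2^{-m\lambda}L_m<\infty$ almost surely, so the graph has dimension at
most $D$. The range is a projection of the graph and lies in $\R^d$, so its
dimension is at most $\min\{d,D\}\le\min\{d,Q\}$.

\medskip\noindent\emph{Lower bounds.}
Let $I=[1/2,1]^N$ and $\rho(z)=\max_\ell|z_\ell|^{H_\ell}$. Take distinct
$s,t\in I$ and an index $n$ at which the maximum defining $\rho(t-s)$ is
attained, say with $s_n<t_n$. If $s_n<r_n<t_n$ and $0<r_\ell<1/4$ for
$\ell\ne n$, then $h_s(r)=0$ and $h_t(r)\ge c\,(t_n-r_n)^{\gamma_n}$.
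Integrating over these $r$ gives $\|h_t-h_s\|_{L^\alpha}\ge c\,\rho(t-s)$.

The characteristic function of a stable variable of scale $\sigma$ has modulus
$\exp(-\sigma^\alpha|\cdot|^\alpha)$, so its density is at most $c/\sigma$.
Consequently,
\[
\P\big(|X(t)-X(s)|\le\ep\big)\le c\min\Big\{1,\frac{\ep}{\rho(t-s)}\Big\}^d
\le c\sum_{\theta\in\{0,\frac1m,\dots,1\}}
\ep^{(1-\theta)d}\,\one_{\{\rho(t-s)\le\ep^\theta\}} .
\]
For the last inequality, use the largest $\theta$ in the sum for which
$\rho(t-s)\le\ep^\theta$. The set $\{z:\rho(z)\le\ep^\theta\}$ has volume
$2^N\ep^{\theta Q}$, and its intersection with $\{|z|\le\ep\}$ has volume
$2^N\ep^{\psi(\theta)}$. Since $\theta Q+(1-\theta)d\ge\min\{d,Q\}$ and
$\varphi(\theta)\ge D$, we obtain
\begin{align*}
\int_I\int_I\P\big(|X(t)-X(s)|\le2^{-m}\big)\,ds\,dt
&\le c\,m\,2^{-m\min\{d,Q\}},\\
\int_I\int_I\P\big(|(t,X(t))-(s,X(s))|\le2^{-m}\big)\,ds\,dt
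&\le c\,m\,2^{-mD}.
\end{align*}
For $\lambda>0$ and $x\ge0$ we have
$x^{-\lambda}\le2^\lambda+\sum_{m\ge1}2^{(m+1)\lambda}\one_{\{x\le2^{-m}\}}$.
Hence the image $\nu$ of Lebesgue measure on $I$ under $X$ satisfies
$\E\iint|x-y|^{-\lambda}\nu(dx)\nu(dy)<\infty$ for $0<\lambda<\min\{d,Q\}$. The
same holds for the image under $t\mapsto(t,X(t))$ and $0<\lambda<D$. A compact
set carrying a nonzero finite measure for which this double integral is finite
has dimension at least $\lambda$ \cite[Theorem 4.13]{Fal}. Both lower bounds
follow.\qed

\appendix
\section{Two elementary lemmas}

The first lemma is the special case of Cairoli's inequality \cite{Cai} that we
need. We include its proof.

\begin{lemma}\label{lem:cairoli}
Let $p>1$, and let $\xi_i$, $i\in\prod_{\ell=1}^N\{1,\dots,K_\ell\}$, be
independent centered random variables in $L^p$. Put $S(k)=\sum_{i\le k}\xi_i$,
where the order is coordinatewise. Then
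\[
\Big\|\max_k|S(k)|\Big\|_p\le\Big(\frac p{p-1}\Big)^N\|S(K_1,\dots,K_N)\|_p .
\]
\end{lemma}

\begin{proof}
For $0\le n\le N$, let $V_n$ be the maximum of
$|S(K_1,\dots,K_n,k_{n+1},\dots,k_N)|$ over $k_{n+1},\dots,k_N$. For $n\ge1$,
the sequence
\[
k_n\mapsto\max_{k_{n+1},\dots,k_N}|S(K_1,\dots,K_{n-1},k_n,k_{n+1},\dots,k_N)|
\]
is a maximum of absolute values of martingales for the filtration
$\sigma(\xi_i:i_n\le k_n)$, hence a nonnegative submartingale. Its maximum is
$V_{n-1}$ and its last term is $V_n$. Doob's inequality gives
$\|V_{n-1}\|_p\le\frac p{p-1}\|V_n\|_p$ for $n=1,\dots,N$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\eta,M>0$ and $1\le\ell\le N$. Write $g=g_\ell$, $\gamma=\gamma_\ell$ and
$w=w_\eta$. Then
\begin{itemize}
\item[(a)] $\displaystyle\int_\R|g(x,y)|\,w(y)\,dy\le c\,|x|^{\gamma}w(x)$
for all $x\in\R$;
\item[(b)] $\displaystyle\int_\R|g(x,y)-g(a,y)|\,w(y)\,dy\le c\,|x-a|^{\gamma}$
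for all $x,a\in[-M,M]$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H_\ell<1$, we can choose $\tau$ with $1/\alpha<\tau<1-\gamma$. Then
$w(z)\le c\,(1+|z|)^\tau$. The functions $g(\pm1,z)$ are locally integrable and
are $O(|z|^{\gamma-2})$ at infinity, so they are integrable against
$(1+|z|)^\tau dz$. For $x\ne a$, the substitution $y=a+|x-a|z$ gives
\[
\int_\R|g(x,y)-g(a,y)|\,w(y)\,dy
=|x-a|^\gamma\int_\R\big|g(\sgn(x-a),z)\big|\,w\big(a+|x-a|z\big)\,dz .
\]
For (a), take $a=0$ and use $g(0,\cdot)=0$ and $w(|x|z)\le w(x)w(z)$. For (b),
use $w(a+|x-a|z)\le c\,(1+|z|)^\tau$.
\end{proof}

\end{document}
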